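\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\caN}{\mathcal N}
\newcommand{\caW}{\mathcal W}
\newcommand{\caF}{\mathcal F}
\newcommand{\caE}{\mathcal E}
\newcommand{\caR}{\mathcal R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title{The Weyl law for the landscape function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H=-\Delta+V$, with an arbitrary nonnegative potential on an arbitrary open set, and let $u$ solve $Hu=1$. We prove that the eigenvalue counting function of $H$ equals the phase space volume of the effective potential $1/u$, with the exact Weyl constant, up to a remainder determined by the oscillation of $u$ over one wavelength. No regularity, doubling or Harnack condition is imposed. In dimensions $d\geq3$ the remainder is of first order in the oscillation, which is optimal. Conversely, the oscillation is controlled by the error in the Weyl law, as a consequence of a sharp lower bound on the heat trace. This gives a necessary and sufficient condition for the landscape Weyl law to be asymptotically exact. We also obtain two-sided Lieb-Thirring bounds with the semiclassical constant on both sides.
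\end{abstract}

\section{Introduction}

The landscape Weyl law
\begin{equation}\label{law}
\caN(\mu)\approx\frac1{(2\pi)^d}\Big|\Big\{(x,\xi):\ |\xi|^2+\frac1{u(x)}<\mu\Big\}\Big|
\end{equation}
predicts the number of eigenvalues of $H=-\Delta+V$ below $\mu$ from the solution of the single equation $Hu=1$. This solution is the torsion function, or the landscape function of \cite{FM}. The formula was found numerically \cite{ADJMF,ADFJM1}, and it is often accurate for potentials that are far too rough for the classical Weyl formula. It is not an identity \cite{CT}, and the question is when and how accurately it holds.

The general results in this direction are comparisons up to constants. David, Filoche and Mayboroda \cite{DFM} compare $\caN(\mu)$ with the number of cubes on which $1/u$ falls below a multiple of $\mu$. Bachmann, Froese and Schraven \cite{BFS1,BFS2} replace the cubes by the volume of a sublevel set, under a Harnack inequality for $u$, and deduce two-sided Lieb-Thirring bounds. They leave the sharp constants open. The formula \eqref{law} itself is proved in \cite{BFS2}, asymptotically, for the potentials $-|x|^{-\rho}$.

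Here we prove \eqref{law} with an explicit remainder for every nonnegative potential and every open set. The quantity that plays the role of Planck's constant turns out to be the relative oscillation of $u$ over one wavelength $\mu^{-1/2}$. For $d\geq3$ the error in \eqref{law} is at most of first order in this quantity. We also prove a converse: \eqref{law} cannot be accurate throughout the spectrum unless the oscillation is small.

The classical Weyl law needs conditions on the oscillation of $V$ itself, see \cite{Roz} and the recent \cite{BDY}. Its sharp remainder was obtained by microlocal methods, for smooth potentials in \cite{HR} and for potentials slightly better than $C^1$ in \cite{BI,Mik}. In our setting $V$ is only locally integrable and the domain may be finely perforated, so we argue differently. We first compare $H$ with operators whose potential is a smoothed version of $1/u$. The idea of multiplying test functions by the torsion function comes from homogenization \cite{DM}. We then count the eigenvalues of the comparison operators by a commutator identity, which is a local version, with remainder, of the trace identities of Harrell and Stubbe \cite{HS,St}. The pieces are assembled in the manner of Ivrii's multiscale analysis \cite{Iv}, with length scales modelled on Shen's auxiliary function \cite{Sh}.

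The results are stated in Section~\ref{s:results}. Section~\ref{s:var} contains the comparison argument and Section~\ref{s:per} the commutator identity. The main theorem is proved in Section~\ref{s:sob} and its converse in Section~\ref{s:heat}. Section~\ref{s:ex} treats examples, and Section~\ref{s:LT} the Lieb-Thirring bounds.

\section{Results}\label{s:results}

Let $\Omega\subseteq\R^d$ be open and $0\leq V\in L^1_{\rm loc}(\Omega)$. Let $H$ be the operator with form $\fh(\phi)=\int(|\nabla\phi|^2+V\phi^2)$ on $H^1_0(\Omega)\cap L^2(V\,dx)$. We assume that $\inf\mathrm{spec}\,H>0$. A potential that is bounded below is covered by adding a constant $M$, which leads to the effective potential $1/u_M-M$ of \cite{BFS2}. The landscape function
\[
u=\lim_{R\to\infty}H^{-1}\one_{\Omega\cap B(0,R)}
\]
is then bounded \cite{Vo}. All functions are extended by zero outside $\Omega$. The two sides of \eqref{law} are
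\[
\caN(\mu)=\dim\Ran\one_{(-\infty,\mu]}(H),\qquad
\caW(\mu)=L_0\int_\Omega\Big(\mu-\frac1u\Big)_+^{d/2}dx,
\]
where $L_\gamma=(4\pi)^{-d/2}\Gamma(\gamma+1)/\Gamma(\gamma+1+\frac d2)$ are the semiclassical constants.

Tile $\R^d$ by cubes $Q$ of sidelength $\mu^{-1/2}$, and let $3Q$ be the concentric cube three times as large. We set
\[
\caF_\mu=\Big\{Q:\ \operatorname*{ess\,sup}_{3Q}u>\frac1{4\mu}\Big\},\qquad A_\mu=\bigcup_{Q\in\caF_\mu}Q .
\]
The \emph{oscillation} $\omega(Q)\in[0,1]$ is defined by
\begin{equation}\label{omega}
\omega(Q)^2=\min_{m\in\R}\frac{\int_{3Q}|u-m|^2}{\int_{3Q}u^2}\quad\text{for }Q\in\caF_\mu,
\end{equation}
and $\omega(Q)=0$ for the other cubes. Let $\omega_\mu$ be the function equal to $\omega(Q)$ on $Q$.

Fix $p>\max\{d,2\}$ and suppose that $\caF_\mu$ is finite and not empty. Then $\omega_\mu\not\equiv0$, because all neighbours of a cube in $\caF_\mu$ with $\omega(Q)=0$ lie in $\caF_\mu$. As $p>d$, for each $x$ there is a unique $h=h_\mu(x)\in(0,1]$ with
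\begin{equation}\label{hdef}
h=\Big(\fint_{B(x,\,h^{-1}\mu^{-1/2})}\omega_\mu^p\Big)^{1/p}.
\end{equation}
Thus $h_\mu(x)$ is a local mean of the oscillation. Roughly speaking, $u$ changes by a fixed factor over $1/h_\mu(x)$ wavelengths. Unless stated otherwise, constants $c,C>0$ depend only on $d$ and $p$.

\begin{theorem}\label{t:main}
Let $\theta=\min\{1,d/3\}$. For every $\mu>0$ such that $\caF_\mu$ is finite,
\begin{equation}\label{main}
|\caN(\mu)-\caW(\mu)|\leq C\,\caR(\mu),\qquad \caR(\mu)=\mu^{d/2}\int_{A_\mu}h_\mu(x)^\theta\,dx .
\end{equation}
Moreover,
\begin{equation}\label{mainp}
\caR(\mu)\leq C\,|\caF_\mu|^{1-\theta/p}\Big(\sum_{Q\in\caF_\mu}\omega(Q)^p\Big)^{\theta/p}.
\end{equation}
\end{theorem}

\begin{rem}
\begin{enumerate}
\item The number $|\caF_\mu|$ is a cube count of the kind used in \cite{DFM}, and $\caW(\mu)\leq L_0|\caF_\mu|$. For $d\geq3$ the theorem says that the error in \eqref{law}, per cube, is at most a constant times the $\ell^p$ mean of $\omega$.
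\item The oscillation is measured in $L^2$ and not uniformly. It can be small on a cube in which $u$ vanishes somewhere, so that every Harnack inequality fails there.
\item For $d\geq3$ the exponent $\theta=1$ cannot be increased, see Section~\ref{s:ex}. The smaller exponent for $d\leq2$ is caused by the region where $1/u$ is close to $\mu$.
\item If $\omega$ is of order one on most cubes of $\caF_\mu$, then \eqref{main} gives no lower bound on $\caN(\mu)$. Potentials that are unbounded below, such as the atomic potentials of \cite{BFS2}, are not covered.
\end{enumerate}
\end{rem}

Integration in the energy gives Lieb-Thirring bounds in which the two constants coincide and the effective potential is neither rescaled nor shifted.

\begin{cor}\label{c:LT}
If $\caF_\mu$ is finite, then for all $\gamma>0$,
\[
\Big|\tr(H-\mu)_-^\gamma-L_\gamma\int_\Omega\Big(\mu-\frac1u\Big)_+^{\gamma+d/2}dx\Big|\leq C\mu^\gamma\sup_{0<z\leq\mu}\caR(z).
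\]
\end{cor}

The next theorem shows that the oscillation is a true obstruction to \eqref{law}.

\begin{theorem}\label{t:conv}
\begin{enumerate}[label=\roman*)]
\item For all $t>0$,
\begin{equation}\label{ZQ}
\tr e^{-tH}\geq(4\pi t)^{-d/2}\int_\Omega e^{-tH}1\,dx,\qquad\text{and hence}\qquad
\tr H^{-1-d/2}\geq L_0\int_\Omega u\,dx .
\end{equation}
Both constants are optimal.
\item If $u$ is integrable, then for all $\mu>0$,
\begin{equation}\label{conv}
\sum_{Q\in\caF_\mu}\omega(Q)^2\leq C(1+\mu\|u\|_\infty)^2\,\mu^{1+d/2}\int_0^\infty\frac{|\caN(z)-\caW(z)|}{z^{2+d/2}}\,dz .
\end{equation}
\end{enumerate}
\end{theorem}

The quantity $L_0\int u$ is exactly the value that \eqref{law} predicts for $\tr H^{-1-d/2}$. For this moment, the landscape Weyl law is therefore a lower bound without any remainder. Earlier comparisons between the heat trace and the heat content are in \cite{vdBD}. The two theorems combine to the following criterion.

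\begin{cor}\label{c:iff}
Let $M>0$. Consider any sequence of open sets $\Omega_n$ of finite measure and potentials $V_n\geq M$. The following are equivalent:
\begin{enumerate}[label=\alph*)]
\item $|\Omega_n|^{-1}\big(\caN_n(\mu)-\caW_n(\mu)\big)\to0$ for every $\mu>0$;
\item $|\Omega_n|^{-1}\sum_{Q\in\caF_{n,\mu}}\omega_n(Q)^2\to0$ for every $\mu>0$.
\end{enumerate}
\end{cor}

One ingredient of Theorem~\ref{t:main} is a Weyl law for potentials with a single Sobolev derivative. We write $N[U]$ for the dimension of the negative spectral subspace of $-\Delta-U$ in $L^2(\R^d)$.

\begin{prop}\label{p:sob}
For every sufficiently small $\kappa>0$ the following holds. Let $U\in W^{1,p}_{\rm loc}(\R^d)$ be bounded, let $r:\R^d\to(0,\infty)$ be $1$-Lipschitz, and put $k^2=|U|+r^{-2}$. Assume that
\begin{equation}\label{scale}
r(x)^{1-d/p}\|\nabla U\|_{L^p(B(x,r(x)))}\leq\kappa\,k(x)^2\quad\text{for all }x,
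\end{equation}
and that $E=\{U>-\kappa^{-1}r^{-2}\}$ is bounded. Then
\[
\Big|N[U]-L_0\int U_+^{d/2}\Big|\leq C_\kappa\int_E\frac{k^{d-1}}r\,dx .
\]
\end{prop}

\subsection{Applications \& Examples}

Let $d\geq3$. For the harmonic oscillator, Theorem~\ref{t:main} gives the remainder $O(\mu^{d-1})$, which is the size of the jumps of $\caN$. For the Dirichlet Laplacian on a bounded Lipschitz domain it gives $O(\mu^{(d-1)/2}\log\mu)$, the order of Courant's estimate \cite{Co}. The same formula thus covers smooth confinement and hard walls. Proposition~\ref{p:sob} yields the sharp semiclassical remainder $O(\hbar^{1-d})$ when $\nabla V\in L^p$. These statements are verified in Section~\ref{s:ex}.

\section{Variational argument: From $V$ to the effective potential}\label{s:var}

We recall some standard properties of $u$, obtained from those of $H^{-1}\one_{\Omega\cap B(0,R)}$ and Caccioppoli's inequality, see \cite{ADFJM2,vdBBK,Po}. We have $u\in H^1_{\rm loc}(\R^d)$, $u>0$ a.e.\ in $\Omega$, and $-\Delta u\leq1$ on $\R^d$. The equation $Hu=1$ holds against compactly supported elements of the form domain, and $uf$ is such an element if $f$ is Lipschitz with compact support. Consequently, for real $\phi$ in the form domain,
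\begin{align}
\fh(\phi,uf)&=\int\big(\phi f+(u\nabla\phi-\phi\nabla u)\cdot\nabla f\big),\label{bil}\\
\fh(\phi)&\geq\int_\Omega\Big(\frac{|u\nabla\phi-\phi\nabla u|^2}{u^2}+\frac{\phi^2}u\Big),\label{gs}\\
u(x)&\leq\fint_{B(x,1/6)}u+\frac1{36}\quad\text{a.e.}\label{sub}
\end{align}
For \eqref{bil} test the equation with $\phi f$. For \eqref{gs} test it with $\phi^2/(u+\varepsilon)$, where $\phi$ is bounded with compact support, and use Fatou's lemma. Finally, \eqref{sub} is the mean value inequality.

By scaling we take $\mu=1$ and drop this index. If $\caF$ is empty, then $H\geq4$ by \eqref{gs} and there is nothing to prove. So let $\caF$ be finite and not empty. Let $F(t)=\min\{1/t,4\}$, fix a smooth probability density $\varphi$ supported in the unit ball, and set
\[
\bar u=\varphi*u,\qquad W=\varphi*F(u),\qquad \beta=C\,(1+|\cdot|^2)^{-(d+1)/2}*\omega,
\]
with $C$ so large that $\beta\geq\omega$. Then $0<\beta\leq C$ and
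\begin{equation}\label{beta}
|\nabla\beta|+|\nabla^2\beta|\leq C\beta,\qquad \beta(x)\leq C(1+|x-y|)^{d+1}\beta(y),\qquad \beta\leq\frac C{\dist(\cdot,A)} .
\end{equation}

\begin{lemma}\label{l:smooth}
We have $W=4$ outside $A$, and on every cube $Q$:
\begin{enumerate}[label=\roman*)]
\item $|\nabla W|+|\nabla^2W|+\int_Q|F(u)-W|\leq C\omega(Q)$.
\item $1/u\geq W-\frac12-C\omega(Q)$ a.e.
\item If $W\leq\frac72$ at some point of $Q$ and $\omega(Q)\leq c$, then
\[
\Big\|\frac u{\bar u}-1\Big\|_{L^2(Q)}+\Big|\frac1{\bar u}-W\Big|+\frac{|\nabla\bar u|+|\nabla^2\bar u|}{\bar u}\leq C\omega(Q).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $Q\notin\caF$, then $F(u)=4$ on $3Q$ and the claims are clear. For $Q\in\caF$ let $m=(\fint_{3Q}u^2)^{1/2}$. Then $\fint_{3Q}|u/m-1|^2\leq2\omega(Q)^2$. Since $|F(t)-F(m)|\leq8|t/m-1|$, we get (i) and $|W-F(m)|\leq C\omega(Q)$ on $Q$. By \eqref{sub}, $u\leq m(1+C\omega(Q))+\frac1{36}$ on $Q$. As $F$ is nonincreasing and $16$-Lipschitz, (ii) follows. In case (iii) we have $F(m)<4$, so $F(m)=1/m$. It remains to note that $|\bar u-m|+|\nabla\bar u|+|\nabla^2\bar u|\leq Cm\,\omega(Q)$ on $Q$.
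\end{proof}

Write $\|f\|_\beta^2=\int\beta f^2$, and let $f^*(x)$ be the essential supremum of $|f|$ on $B(x,2\sqrt d)$.

\begin{lemma}\label{l:reg}
Let $H'$ be a Dirichlet Schr\"odinger operator with any nonnegative potential on any open set. For $\phi\in\Ran\one_{[0,1]}(H')$,
\[
\|\phi^*\|_\beta+\|\nabla\phi\|_\beta+\|H'\phi\|_\beta+\|(H'+1)^{-1}\phi\|_\beta\leq C\|\phi\|_\beta .
\]
\end{lemma}
\begin{proof}
The operator $\cos(t\sqrt{H'})$ propagates with speed at most one \cite{Si}. Splitting $\R^d$ into cubes of side $1+|t|$ and using \eqref{beta}, we see that its norm on $L^2(\beta\,dx)$ is at most $C(1+|t|)^{(d+1)/2}$. By Fourier inversion, $G(H')$ is bounded on $L^2(\beta\,dx)$ for every $G\in C_c^\infty(\R)$, uniformly in $H'$. This bounds the last two terms, as well as $\|e^{H'}\phi\|_\beta$. Next, $|\phi|\leq e^\Delta|e^{H'}\phi|$ gives $\phi^*\leq Ce^{2\Delta}|e^{H'}\phi|$, and $e^{2\Delta}$ is bounded on $L^2(\beta\,dx)$. Finally, $\|\nabla\phi\|_\beta^2\leq\int\beta\phi H'\phi-\int\phi\nabla\beta\cdot\nabla\phi$.
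\end{proof}

\begin{prop}\label{p:comp}
Let $U^\pm=1-W\pm K\beta$. If $K\geq C$, then $N[U^-]\leq\caN(1)\leq N[U^+]$.
\end{prop}
\begin{proof}
Let $\vartheta:\R\to[0,\frac\pi2]$ be smooth, equal to $0$ on $(-\infty,3]$ and to $\frac\pi2$ on $[\frac72,\infty)$. For a large constant $\Lambda$ put
\[
\chi=\cos\vartheta(W+\Lambda\beta),\qquad\zeta=\sin\vartheta(W+\Lambda\beta).
\]
Their first and second derivatives are bounded by $C_\Lambda\beta$. Let $\mathcal G\subseteq\caF$ be the set of cubes meeting $\{\chi\neq0\}$. Lemma~\ref{l:smooth}(iii) applies to these cubes, and $\beta\leq C/\Lambda$ near them.

\emph{Lower bound.} Let $H'=-\Delta+W+K\beta$ on $\R^d$, let $0\neq\psi\in\Ran\one_{[0,1)}(H')$ be real, and put $\phi=u\chi\psi/\bar u$. By \eqref{bil} and Lemma~\ref{l:smooth}(iii),
\begin{align*}
\fh(\phi)-\|\phi\|^2&=\int\frac{u^2}{\bar u^2}\Big|\nabla(\chi\psi)-\chi\psi\frac{\nabla\bar u}{\bar u}\Big|^2+\int\frac{u-u^2}{\bar u^2}\chi^2\psi^2\\
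&\leq\int\big(|\nabla(\chi\psi)|^2+(W-1)\chi^2\psi^2\big)+C\sum_{Q\in\mathcal G}\omega(Q)\sup_Q\big(|\nabla(\chi\psi)|^2+\psi^2\big).
\end{align*}
We have $(1-W)\zeta^2\leq\Lambda\beta$. By the IMS formula, the last integral is therefore at most
\[
\int\big(|\nabla\psi|^2+(W-1)\psi^2\big)+C_\Lambda\|\psi\|_\beta^2\leq(C_\Lambda-K)\|\psi\|_\beta^2 .
\]
Near $Q\in\mathcal G$ we have $|\Delta\psi|\leq C(1+K/\Lambda)|\psi|+|H'\psi|$. The interior gradient estimate on balls of radius $(1+K/\Lambda)^{-1/2}$ gives
\[
\sup_Q|\nabla\psi|^2\leq C(1+K/\Lambda)\psi^*(x)^2+C(H'\psi)^*(x)^2,\qquad x\in Q.
\]
Lemma~\ref{l:reg} now yields $\fh(\phi)-\|\phi\|^2\leq(C_\Lambda+C_0K/\Lambda-K)\|\psi\|_\beta^2$, with $C_0$ independent of $\Lambda$ and $K$. Fix $\Lambda\geq2C_0$. For large $K$ the right side is negative. In particular $\psi\mapsto\phi$ is injective, and $N[U^-]\leq\caN(1)$ by the min-max principle.

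\emph{Upper bound.} Let $0\neq\phi\in\Ran\one_{[0,1]}(H)$ be real and put
\[
g=(H+1)\phi,\qquad\psi=(-\Delta+W+1)^{-1}g .
\]
The map $\phi\mapsto\psi$ is injective and $\int g\phi\geq\frac12\int g^2$. We write $\mathcal O$ for any term bounded by $C\|g\|_\beta^2$. We have $\psi^*\leq(-\Delta+1)^{-1}g^*$ and $\Delta\psi=(W+1)\psi-g$. So Lemma~\ref{l:reg} and the gradient estimate give
\begin{equation}\label{aux}
\|\phi\|_\beta^2+\|\nabla\phi\|_\beta^2+\|\nabla g\|_\beta^2+\sum_Q\sup_Q\beta\,\sup_Q\big(\psi^2+|\nabla\psi|^2+|\Delta\psi|^2\big)=\mathcal O .
\end{equation}
Use \eqref{bil} with $f=\chi^2\psi/\bar u$, and integrate by parts so that no derivative falls on $u$:
\[
\int g\,uf=\int\phi f+\int u\,(\phi f+2\nabla\phi\cdot\nabla f+\phi\Delta f).
\]
By Lemma~\ref{l:smooth}(iii), \eqref{aux} and the Cauchy-Schwarz inequality on each cube, replacing $u$ by $\bar u$ changes both sides by $\mathcal O$. Every term in which a derivative falls on $\chi$ or $\bar u$ is $\mathcal O$ as well. Hence
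\begin{equation}\label{good}
\int\chi^2g\psi=\int\chi^2\big((W+1)\phi\psi+2\nabla\phi\cdot\nabla\psi+\phi\Delta\psi\big)+\mathcal O=\int\chi^2g\phi+\mathcal O .
\end{equation}
On $\{\zeta\neq0\}$ we have $1/u\geq2-C\beta$ by Lemma~\ref{l:smooth}(ii). So \eqref{gs} shows that
\[
\int\zeta^2g\phi=\fh(\zeta\phi)+\|\zeta\phi\|^2+\mathcal O\geq3\|\zeta\phi\|^2+\mathcal O,
\]
and therefore
\begin{equation}\label{bad}
\int\zeta^2g\phi\leq\int\zeta^2(2g\phi-3\phi^2)+\mathcal O\leq\frac13\int\zeta^2g^2+\mathcal O .
\end{equation}
Pointwise, $g\psi-2\psi^2$ is bounded both by $\frac12g^2-g\psi$ and by $\frac18g^2$. We use the first bound with weight $\chi^2$ and the second with weight $\zeta^2$. With \eqref{good} and \eqref{bad},
\[
\int\big(|\nabla\psi|^2+(W-1)\psi^2\big)=\int(g\psi-2\psi^2)\leq\int\big(\tfrac12g^2-g\phi\big)+\mathcal O\leq C\|g\|_\beta^2 .
\]
Testing the equation for $\psi$ with $\beta g$ and using \eqref{aux} gives $\|g\|_\beta\leq C(\|\nabla\psi\|_\beta+\|\psi\|_\beta)$. Testing it with $\beta\psi$ gives $\|\nabla\psi\|_\beta^2\leq C\|g\|_\beta\|\psi\|_\beta+C\|\psi\|_\beta^2$. Thus $\|g\|_\beta\leq C\|\psi\|_\beta$. For large $K$ we conclude that $\int(|\nabla\psi|^2-U^+\psi^2)<0$.
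\end{proof}

\section{Periodic potentials}\label{s:per}

From now on $q=1+d/2$, so that $L_0=qL_1$ and $L_1=\frac{q+1}2L_2$. In this section, integrals and $L^2$ norms are taken over a torus $\mathbb T=\R^d/(T\mathbb Z)^d$, and constants do not depend on $T$.

Let $U$ be smooth and periodic with $\frac12\leq U\leq2$, and let $H_U=-\Delta-U$ on $L^2(\R^d)$. For $z\geq0$ denote by $\rho_z$, $e_z$ and $m_z$ the diagonals of the kernels of $\one(H_U<z)$, $(z-H_U)_+$ and $(z-H_U)_+^2$. The bounds $1\leq(4\pi t)^{d/2}e^{-tH_U}(x,x)\leq e^{2t}$ and Karamata's theorem give
\begin{equation}\label{apriori}
\rho_z\leq C(1+z)^{d/2},\qquad\lim_{z\to\infty}z^{-q-1}m_z(x)=L_2 .
\end{equation}
We set $\caE_z=-\frac12\int\rho_z\Delta U$. By \eqref{sumrules} below, $\caE_z\geq0$.

\begin{lemma}\label{l:sum}
For every smooth periodic $a$ with values in $[-1,1]$,
\[
\Big|\int a\,(e_0-L_1U^q)\Big|\leq C\big(\caE_0+\|\nabla a\|^2+\|\nabla U\|^2\big).
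\]
\end{lemma}
\begin{proof}
The Bloch fibres of $H_U$ are $H(\xi)=D^2-U$ on $L^2(\mathbb T)$, where $D=-i\nabla+\xi$. Let $\lambda_j,\varphi_j$ be their eigenvalues and orthonormal eigenfunctions, and write $X_{lj}=\langle\varphi_l,X\varphi_j\rangle$. The symbol $\sum'$ stands for the sum over the pairs with $\lambda_j<z\leq\lambda_l$, averaged over $\xi$ in the Brillouin zone. For symmetric $X$ we have $\sum_l(\lambda_l-\lambda_j)|X_{lj}|^2=\frac12\langle\varphi_j,[X,[H(\xi),X]]\varphi_j\rangle$. When this is summed over $\lambda_j<z$, the terms with $\lambda_l<z$ cancel. Hence
\begin{equation}\label{sumrules}
{\sum}'(\lambda_l-\lambda_j)|D_{lj}|^2=\caE_z,\qquad{\sum}'(\lambda_l-\lambda_j)|a_{lj}|^2=\int\rho_z|\nabla a|^2 .
\end{equation}
Since $|\lambda_l-\lambda_j||D_{lj}|=|(\nabla U)_{lj}|$, the first identity implies
\begin{equation}\label{Eaver}
\int_0^Z\caE_z\,dz\leq\int\rho_Z|\nabla U|^2\leq C(1+Z)^{d/2}\|\nabla U\|^2 .
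\end{equation}

\emph{Step 1: a local trace identity.} Let $B=\frac12(aD+Da)$ and $f(\lambda)=(z-\lambda)_+^2$. The vector field $\xi\mapsto\tr(Bf(H(\xi)))$ is periodic. It is $C^1$, since $f$ is $C^1$ and only finitely many eigenvalues contribute. So its divergence has mean zero. By first order perturbation theory the divergence equals
\[
d\,\tr\big(af(H(\xi))\big)+2\sum_{j,l}f[\lambda_j,\lambda_l]\,B_{jl}\cdot D_{lj},
\]
where $f[\cdot,\cdot]$ is the divided difference. Write $f[\lambda_j,\lambda_l]=\frac12(f'(\lambda_j)+f'(\lambda_l))+\Theta_{jl}$. Then $\Theta$ is symmetric, it vanishes if the two eigenvalues lie on the same side of $z$, and
\[
\Theta_{jl}=\frac{(z-\lambda_j)(\lambda_l-z)}{\lambda_l-\lambda_j}\quad\text{for }\lambda_j<z\leq\lambda_l .
\]
The eigenvalue equation gives
\[
\langle\varphi_j,(B\cdot D+D\cdot B)\varphi_j\rangle=2\int a(\lambda_j+U)|\varphi_j|^2-\frac12\int\nabla a\cdot\nabla|\varphi_j|^2 .
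\]
With $S_z=(z+U)e_z-\frac{q+1}2m_z$, averaging over $\xi$ therefore yields
\begin{equation}\label{identity}
\int aS_z=\frac14\int\nabla a\cdot\nabla e_z+\mathrm{Re}\,{\sum}'\Theta_{jl}\,\overline{B_{lj}}\cdot D_{lj}.
\end{equation}

\emph{Step 2: the right side of \eqref{identity}.} The function $\nabla e_z$ is the density of $i[D,(z-H(\xi))_+]$, averaged over $\xi$. The matrix elements of this commutator are bounded by $|(\nabla U)_{lj}|$, and they vanish if $\lambda_j,\lambda_l\geq z$. By the Cauchy-Schwarz inequality,
\[
\Big|\int\nabla a\cdot\nabla e_z\Big|\leq2\|\rho_z\|_\infty\|\nabla a\|\|\nabla U\| .
\]
Let $\|X\|_\Theta^2=\sum'\Theta_{jl}|X_{lj}|^2$, so that $\|D\|_\Theta^2\leq\caE_z$. With $P=\one(H(\xi)<z)$ we decompose
\[
BP=a(1-P)DP+aPDP-\tfrac i2(\nabla a)P .
\]
For the first term, $\Theta_{jl}\leq z-\lambda_j$, $|a|\leq1$ and \eqref{sumrules} give $\|a(1-P)DP\|_\Theta^2\leq\caE_z$. For the second, we use $\Theta_{jl}\leq\lambda_l-z$, the bound $\|DP\|^2\leq z+2$ and \eqref{sumrules}. For the third, we use $\Theta_{jl}\leq z+2$. The squared norms of these two terms are then at most $C(1+z)\int\rho_z|\nabla a|^2$. Altogether,
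\begin{equation}\label{Sz}
\Big|\int aS_z\Big|\leq C\caE_z+C(1+z)^q\big(\|\nabla a\|^2+\|\nabla U\|^2\big).
\end{equation}

\emph{Step 3: integration from infinite energy.} As $\partial_zm_z=2e_z$, we have $\partial_z[(z+U)^{-q-1}m_z]=2(z+U)^{-q-2}S_z$. Together with \eqref{apriori} and the definition of $S_0$, this gives
\[
e_0-L_1U^q=\frac{S_0}U-(q+1)\int_0^\infty\frac{U^q}{(z+U)^{q+2}}\,S_z\,dz ,
\]
where the improper integral converges boundedly. Multiply by $a$ and integrate over $\mathbb T$. The functions $a/U$ and $aU^q\big(\frac{1+z}{z+U}\big)^{q+2}$ are bounded, with gradients at most $C(|\nabla a|+|\nabla U|)$. So \eqref{Sz} applies to them. The remaining integral $\int_0^\infty(1+z)^{-q-2}\caE_z\,dz$ is at most $C\|\nabla U\|^2$ by \eqref{Eaver}.
\end{proof}

It remains to remove $\caE_0$, and this is possible if $U$ contains only low frequencies. We call a real periodic function \emph{slow} if its Fourier transform is supported in the closed ball of radius $\varepsilon_0$.

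\begin{lemma}\label{l:slow}
There is $\varepsilon_0=\varepsilon_0(d)\in(0,1)$ such that the following holds. If $U$ and $g$ are slow, $\frac23\leq U\leq\frac32$, and $a$ is as in Lemma~\ref{l:sum}, then
\begin{align}
\Big|\int a\,(e_0-L_1U^q)\Big|&\leq C\big(\|\nabla a\|^2+\|\nabla U\|^2\big),\label{slowe}\\
\Big|\int g\,(\rho_0-L_0U^{d/2})\Big|&\leq C\big(\|g\|^2+\|\nabla U\|^2\big).\label{slowrho}
\end{align}
\end{lemma}
\begin{proof}
Fix a smooth $\sigma:\R\to[\frac12,2]$ with bounded derivatives and $\sigma(t)=t$ on $[\frac23,\frac32]$. Let $w$ be slow, of any size. Denote by $\caE(w)$, $n(w)$ and $\delta(w)$ the quantities $\caE_0$, $\rho_0-L_0U^{d/2}$ and $\int(e_0-L_1U^q)$ for $U=\sigma(w)$. We know that $|n(w)|\leq C$ and $|\delta(w)|\leq C(\caE(w)+\|\nabla w\|^2)$.

By the variational principle in each fibre, $U\mapsto\int e_0$ is convex with subgradient $\rho_0$. Compare $\sigma(w+g)$ with $\sigma(w)$ and use Taylor's formula. For slow $g$ this gives
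\begin{equation}\label{convex}
\begin{aligned}
\int n(w)\sigma'(w)g&\leq\delta(w+g)-\delta(w)+C\|g\|^2\\
&\leq C\big(\|g\|^2+\|\nabla w\|^2+\caE(w)+\caE(w+g)\big).
\end{aligned}
\end{equation}
On the other hand, the chain rule and an integration by parts show that
\[
2\caE(w)\leq-\int n(w)\sigma'(w)\Delta w+C\|\nabla w\|^2 .
\]
Choose $g=-\varepsilon_0^{-2}\Delta w$ and let $w_1=w+g$. Then $w_1$ is slow, $\|g\|\leq\varepsilon_0^{-1}\|\nabla w\|$ and $\|\nabla w_1\|\leq2\|\nabla w\|$. We obtain
\[
\caE(w)\leq C_1\|\nabla w\|^2+C_1\varepsilon_0^2\big(\caE(w)+\caE(w_1)\big),
\]
with $C_1$ independent of $\varepsilon_0$. If $C_1\varepsilon_0^2\leq\frac1{10}$, then $\caE(w)\leq2C_1\|\nabla w\|^2+\frac19\caE(w_1)$.

We iterate this inequality. The $j$th iterate satisfies $\|\nabla w_j\|^2\leq4^j\|\nabla w\|^2$, and by \eqref{apriori}
\[
\caE(w_j)\leq C\int\big(|\Delta w_j|+|\nabla w_j|^2\big)\leq C\big(T^d+4^j\|\nabla w\|^2\big).
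\]
Thus $9^{-j}\caE(w_j)\to0$, and $\caE(w)\leq C\|\nabla w\|^2$ for all slow $w$. Now \eqref{slowe} follows from Lemma~\ref{l:sum}, and \eqref{slowrho} follows from \eqref{convex} with $\pm g$.
\end{proof}

\section{Sobolev potentials: Proof of Theorem \ref{t:main}}\label{s:sob}

\begin{proof}[Proof of Proposition \ref{p:sob}]
\emph{Step 1: covering.} Choose points $x_j$, with $r_j=r(x_j)$ and $k_j=k(x_j)$, such that the balls $B(x_j,r_j/4)$ cover $\R^d$ and each $B_j=B(x_j,r_j/2)$ meets at most $C$ of the others. Choose $\eta_j\in C_c^\infty(B_j)$ with $\sum\eta_j^2=1$ and $|\nabla\eta_j|\leq C/r_j$. By \eqref{scale} and Morrey's inequality, $|U-U(x_j)|\leq C\kappa k_j^2$ on $B(x_j,r_j)$. So $r$ and $k$ are comparable to $r_j$ and $k_j$ on $B_j$.

Call $j$ \emph{allowed} if $r_j^2U(x_j)>\frac1{5\kappa}$, \emph{forbidden} if $r_j^2U(x_j)<-\frac1{5\kappa}$, and \emph{small} otherwise. If $j$ is not forbidden, then $B_j\subseteq E$. It is therefore enough to prove the estimate with the remainder
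\[
\Sigma=\sum_{j\text{ not forbidden}}(k_jr_j)^{d-1}.
\]
Put $b_j=k_j/r_j$ and $b=\sum\eta_j^2b_j$. On $B_j$, $b$ is comparable to $b_j$ and $|\nabla b|\leq Cb_j/r_j$. When we work on a single allowed ball, we use units in which $k_j=1$, so that $b_j=1/r_j$.

\emph{Step 2: local potentials.} Let $\phi$ be an even Schwartz probability density whose Fourier transform is supported in the ball of radius $\varepsilon_0/2$. Let $j$ be allowed. Cutting off $U-U(x_j)$ in $B(x_j,r_j)$, we obtain a function $v$ of period $2r_j$ with
\[
v=U\text{ on }B_j,\qquad|v-1|\leq C\kappa,\qquad\|\nabla v\|_{L^p(\mathbb T)}\leq Cr_j^{d/p-1}.
\]
Let $g=v-\phi*v$. Morrey's inequality gives $\|g^*\|_p\leq C\|g\|_{W^{1,p}}\leq C\|\nabla v\|_p$. Define $U_j^\pm=\phi*(v\pm C_2g^*)$ with $1/C_2=\int_{B(0,1)}\phi$. These functions are slow, $U_j^-\leq v\leq U_j^+$, $|U_j^\pm-1|\leq C\kappa$, and
\begin{equation}\label{Uj}
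\|U_j^\pm-v\|_{L^2(\mathbb T)}^2+\|\nabla U_j^\pm\|_{L^2(\mathbb T)}^2\leq Cr_j^{d-2}.
\end{equation}
For the other $j$, let $U_j^+$ and $U_j^-$ be the supremum and the infimum of $U$ on $B_j$.

Now $\sum\eta_j^2U_j^-\leq U\leq\sum\eta_j^2U_j^+$. We fix one of the two signs, drop it from the notation, and set
\[
Y_t=\sum_j\eta_j^2(U_j+tb_j)=Y_0+tb .
\]
By monotonicity it suffices to show that $N[Y_0]=L_0\int U_+^{d/2}+O(\Sigma)$.

Let $|t|\leq1$. On an allowed or forbidden ball, $Y_t$ and $U_j+tb_j+Cr_j^{-2}$ differ from $k_j^2$, respectively $-k_j^2$, by at most $C\sqrt\kappa\,k_j^2$. So far no constant depends on $\kappa$. We take $\kappa$ so small that this difference is below $k_j^2/4$, and from here on constants may depend on $\kappa$. On a small ball, $k_jr_j\leq C$ and all these potentials are $O(r_j^{-2})$. An allowed ball meets no forbidden one, so that
\begin{equation}\label{close}
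\fint_{B_j}|Y_t-U|^2\leq Cb_j^2\qquad\text{if $j$ is not forbidden}.
\end{equation}

\emph{Step 3: a weighted sum of eigenvalues.} The function $t\mapsto N[Y_t]$ is the counting function of the Friedrichs extension of $b^{-1}(-\Delta-Y_0)$ in $L^2(b\,dx)$. The variational principle for sums of eigenvalues gives
\[
R(t):=\int_{-\infty}^tN[Y_s]\,ds=-\inf_{0\leq\Gamma\leq1/b}\tr\big((-\Delta-Y_t)\Gamma\big),
\]
where $\Gamma$ runs over compactly supported operators on $L^2(\R^d)$ of finite trace and finite kinetic energy. We claim that
\begin{equation}\label{Rt}
R(t)=L_1\int\frac{(Y_t)_+^q}b+O(\Sigma),\qquad|t|\leq1 .
\end{equation}
Let $\chi_j=\eta_j/\sqrt b$. On an allowed ball, $\chi_j^2\leq Cr_j$ and $|\nabla\chi_j|^2\leq C/r_j$.

For the upper bound, the IMS formula gives $-\Delta-Y_t\geq\sum\eta_jH_j\eta_j$ with $H_j=-\Delta-U_j-tb_j-Cr_j^{-2}$. Hence $R(t)\leq\sum_j\tr(\chi_j(H_j)_-\chi_j)$. A forbidden $j$ contributes nothing, and a small one contributes $O(1)$. By \eqref{slowe} with $a=c\chi_j^2/r_j$ and \eqref{Uj}, an allowed $j$ contributes
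\[
L_1\int\chi_j^2(U_j+tb_j)^q+O(r_j^{d-1}).
\]
Now expand $(U_j+tb_j)_+^q$ to first order around $Y_t$, for every $j$. The linear terms cancel in the sum, because $\sum_j\eta_j^2(U_j+tb_j-Y_t)=0$. The integrated remainders are $O(r_j^{d-1})$ for allowed $j$, by \eqref{Uj} and \eqref{close}. They are $O(1)$ for small $j$ and zero for forbidden $j$. This proves the upper bound in \eqref{Rt}.

For the lower bound, let $j$ be allowed and let $\rho,e$ be the functions $\rho_0,e_0$ of Section~\ref{s:per} for $U_j$. Let $P_{j,y}$ be the negative spectral projection of $-\Delta-U_j(\cdot-y)$. We use the trial state
\[
\Gamma=\sum_{j\text{ allowed}}\int\phi(y)\,\chi_jP_{j,y}\chi_j\,dy\leq\frac1b .
\]
By the IMS formula, the energy of its $j$th term is
\[
\iint\phi(y)\Big[\chi_j^2(x)\Big(\big(U_j(x-y)-Y_t(x)\big)\rho(x-y)-e(x-y)\Big)+|\nabla\chi_j(x)|^2\rho(x-y)\Big]dx\,dy .
\]
The gradient term is $O(r_j^{d-1})$. By \eqref{slowe}, replacing $e$ by $L_1U_j^q$ costs $O(r_j^{d-1})$. Replacing $\rho$ by $L_0U_j^{d/2}$ costs $\int_{\mathbb T}G\,(\rho-L_0U_j^{d/2})$, where
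\[
G=U_j\,(\phi*\chi_j^2)-\phi*(\chi_j^2Y_t),
\]
and $\chi_j^2$, $\chi_j^2Y_t$ are extended periodically. The function $G$ is slow by the choice of $\phi$, and $\|G/r_j\|^2\leq Cr_j^{d-2}$ by \eqref{Uj} and \eqref{close}. So this cost is $O(r_j^{d-1})$ as well, by \eqref{slowrho}. After both replacements, the factor multiplying $\chi_j^2(x)$ is
\[
-L_1Y_t(x)^q+O\big(|Y_t(x)-U_j(x-y)|^2\big),
\]
and the error again integrates to $O(r_j^{d-1})$. Each small ball contributes $O(1)$ to the integral in \eqref{Rt}. This proves the claim.

\emph{Step 4: conclusion.} We have $R(0)-R(-1)\leq N[Y_0]\leq R(1)-R(0)$. By \eqref{Rt} and convexity,
\[
L_0\int(Y_{-1})_+^{d/2}-C\Sigma\leq N[Y_0]\leq L_0\int(Y_1)_+^{d/2}+C\Sigma .
\]
By \eqref{close}, both integrals equal $\int U_+^{d/2}+O(\Sigma)$.
\end{proof}

We fix such a $\kappa$. There is a canonical choice of scale. Let $r_U(x)$ be the supremum of all $s$ with
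\[
s^{1-d/p}\|\nabla U\|_{L^p(B(x,s))}\leq\kappa\Big(\inf_{B(x,s)}|U|+s^{-2}\Big).
\]
This condition passes from a ball to every ball contained in it, so $r_U$ is $1$-Lipschitz, unless it is identically infinite. Any $r\leq r_U$ satisfies \eqref{scale}. At a point where $r=r_U$ the condition is an equality, and Morrey's inequality gives
\begin{equation}\label{stop}
\frac{k^2}r\leq CG,\qquad G(x)=\Big(\fint_{B(x,r(x))}|\nabla U|^p\Big)^{1/p}.
\end{equation}
We shall also use Kolmogorov's inequality for the Hardy-Littlewood maximal function,
\begin{equation}\label{kolm}
\int_S(\mathcal Mf)^\alpha\leq C_\alpha|S|^{1-\alpha}\|f\|_1^\alpha,\qquad0<\alpha<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\mu=1$. Since $h\leq(\mathcal M\omega^p)^{1/p}$, the bound \eqref{mainp} follows from \eqref{kolm}.

Put $\ell=1/h\geq1$. By \eqref{hdef}, $\ell$ is $1$-Lipschitz, for the same reason as $r_U$, and $\ell\geq\dist(\cdot,A)$. Splitting $\omega$ into its parts inside and outside $B(x,\ell(x))$, we find
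\begin{equation}\label{betap}
\Big(\fint_{B(x,\ell(x)/2)}\beta^p\Big)^{1/p}\leq\frac C{\ell(x)} .
\end{equation}
Let $U$ be one of the potentials $U^\pm$ of Proposition~\ref{p:comp}, with $K$ a large constant. Then $|\nabla U|\leq C\beta$. By \eqref{betap} there is $c\leq\frac18$ such that, for all $x$ and with $\ell=\ell(x)$, we have $(c\ell)^{1-d/p}\|\nabla U^\pm\|_{L^p(B(x,c\ell))}\leq\kappa/2$, and $U^\pm$ vary by at most $\frac12$ on $B(x,c\ell)$.

We apply Proposition~\ref{p:sob} with $r=\min\{r_U,c\ell\}$. Where $U\leq-1$ we have $r=c\ell$, and so
\[
E\subseteq E_0:=\{U^+>-1\}\cup\{\ell<C\}.
\]
Outside $A$ we have $U^+=-3+K\beta$. By \eqref{beta}, the balls $B(x,c\ell(x))$ with $x\in E_0$ therefore lie in a set $A^+=\{\dist(\cdot,A)\leq C\}$. In particular $E$ is bounded. Averaging over these balls and using Fubini's theorem, we obtain for $f\geq0$:
\begin{equation}\label{aver}
\text{if}\quad\fint_{B(y,\ell(y)/4)}f\leq Ch(y)^\theta\ \text{ for all }y,\quad\text{then}\quad\int_{E_0}f\leq C\int_{A^+}h^\theta\leq C\int_Ah^\theta .
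\end{equation}
The last step uses that $A$ is a union of unit cubes and that $\ell\geq1$ is $1$-Lipschitz.

First take $f=k^{d-1}/r$. As $U$ and $\nabla U$ are bounded, $r$ is bounded below and $k\leq C$. Where $r=c\ell$, this gives $f\leq Ch$. Where $r=r_U$, we write $f=k^{d-3}\,k^2/r$ if $d\geq3$, and $f=(kr)^{d/3-1}(k^2/r)^{d/3}$ if $d\leq2$. Since $kr\geq1$, \eqref{stop} gives $f\leq CG^\theta$ in both cases. On $B(y,\ell(y)/4)$ we have $G^p\leq C\mathcal M(\beta^p\one_{B(y,\ell(y)/2)})$. So the hypothesis of \eqref{aver} follows from \eqref{kolm} and \eqref{betap}, and
\[
\Big|N[U]-L_0\int U_+^{d/2}\Big|\leq C\int_Ah^\theta .
\]
Next take $f=|U_+^{d/2}-(1-1/u)_+^{d/2}|$. By Lemma~\ref{l:smooth}(ii), it vanishes outside $E_0$. Moreover, $f$ is bounded and $f\leq C(\beta+|F(u)-W|)^\theta$. The hypothesis of \eqref{aver} follows from Lemma~\ref{l:smooth}(i), \eqref{hdef}, \eqref{betap} and Jensen's inequality. Hence $N[U^\pm]=\caW(1)+O(\int_Ah^\theta)$, and Proposition~\ref{p:comp} finishes the proof.
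\end{proof}

\section{The heat trace and the converse}\label{s:heat}

The proof of \eqref{ZQ} combines Davies' exponential weights \cite{Da} with Liouville's formula for volumes, as it is used in the theory of attractors \cite{Te}.

\begin{proof}[Proof of Theorem \ref{t:conv}]
(i) We may assume that $Z=\tr e^{-tH}<\infty$. Let $\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of $H$ and $p_t$ its heat kernel. Let $v\in\R^d$, and let $\psi$ be bounded and Lipschitz with $|\nabla\psi|\leq|v|$. The generator $H_\psi=e^\psi He^{-\psi}$ of $X_s=e^\psi e^{-sH}e^{-\psi}$ satisfies
\[
\mathrm{Re}\langle f,H_\psi f\rangle\geq\fh(f)-|v|^2\|f\|^2 .
\]
For linearly independent $f_1,\dots,f_m$, let $\Pi_s$ be the orthogonal projection onto the span of the $X_sf_i$. Then
\[
\frac d{ds}\log\|X_sf_1\wedge\dots\wedge X_sf_m\|=-\mathrm{Re}\,\tr(\Pi_sH_\psi\Pi_s)\leq\sum_{i=1}^m(|v|^2-\lambda_i).
\]
So the product of the $m$ largest singular values of $X_t$ is at most $\prod_{i\leq m}e^{t(|v|^2-\lambda_i)}$. Weak log-majorization implies weak majorization, and hence $\|X_t\|_1\leq e^{t|v|^2}Z$.

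The trace of $X_t$ composed with the translation by $y$ obeys the same bound:
\[
\int e^{\psi(x+y)-\psi(x)}p_t(x+y,x)\,dx\leq e^{t|v|^2}Z .
\]
Take $v=y/(2t)$ and let $\psi(x)$ tend to $v\cdot x$. Fatou's lemma gives $\int p_t(x+y,x)\,dx\leq e^{-|y|^2/4t}Z$. Integration in $y$ yields the first inequality in \eqref{ZQ}. Multiplying it by $t^{d/2}/\Gamma(q)$ and integrating in $t$ yields the second. For $V=1$ on a growing cube, the ratio of the two sides tends to one in both.

(ii) Let $\mu=1$ and assume that the integral in \eqref{conv}, which we call $I$, is finite. Put
\[
w=(H+1)^{-1}1,\qquad v=\frac u{1+u},\qquad e=v-w,\qquad J=u\nabla w-w\nabla u .
\]
Integrating the first inequality in \eqref{ZQ} against $t^{d/2}(1-e^{-t})/\Gamma(q)$ gives
\[
\int\big(z^{-q}-(z+1)^{-q}\big)\,d\caN(z)\geq L_0\int(u-w).
\]
The same integral against $d\caW$ equals $L_0\int(u-v)$. Subtracting and integrating by parts, we get $L_0\int e\leq qI$.

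As $w\leq u$ is integrable, $w$ lies in the form domain and $\fh(w)+\|w\|^2\leq\int w$. By \eqref{gs}, $\int w\geq\int_\Omega(|J|^2/u^2+w^2/v)$. Since $w^2/v=e^2/v+2w-v$ and $v\leq1$, it follows that
\begin{equation}\label{gap}
\int_\Omega\Big(\frac{|J|^2}{u^2}+e^2\Big)\leq\int e\leq CI .
\end{equation}
Let $\Phi(t)=\int_0^ts^2(1+s)^{-2}ds$. A direct computation shows that
\[
\nabla\big(\Phi(u)+ue\big)=2e\nabla u-J .
\]
Put $\Lambda=1+\|u\|_\infty$. Let $Q\in\caF$, and let $I_Q$ be the part of the left side of \eqref{gap} that comes from $5Q$. Caccioppoli's inequality gives $\|f\nabla u\|\leq C\Lambda\|f\|_{H^1}$ for $f\in C_c^\infty(5Q)$. So $2e\nabla u-J$ has norm at most $C\Lambda I_Q^{1/2}$ in $H^{-1}(5Q)$. Ne\v cas' inequality \cite{Ne} states that $\|f-\fint f\|_{L^2}\leq C\|\nabla f\|_{H^{-1}}$ on a cube. It yields
\[
\int_{5Q}|\Phi(u)-\Phi(m)|^2\leq C\Lambda^2I_Q,\qquad\text{where }\Phi(m)=\fint_{5Q}\Phi(u).
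\]
As $Q\in\caF$, \eqref{sub} gives $\fint_{5Q}u\geq c$. Since $\Phi$ is convex and $\Phi(0)=0$, it follows that $m\geq c$ and $|\Phi(u)-\Phi(m)|\geq c|u-m|$. Finally, $\omega(Q)$ is the sine of the angle between $u$ and the constants in $L^2(3Q)$. Therefore
\[
\omega(Q)^2\leq m^{-2}\fint_{3Q}|u-m|^2\leq C\Lambda^2I_Q .
\]
Summing over $Q$ and using \eqref{gap} proves \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:iff}]
We have $u_n\leq1/M$. By \eqref{sub}, after scaling, $\fint_{5Q}u_n\geq c/\mu$ for $Q\in\caF_{n,\mu}$. Hence $|\caF_{n,\mu}|\leq C\mu^qM^{-1}|\Omega_n|$. As $\omega^p\leq\omega^2$, Theorem~\ref{t:main} shows that (b) implies (a). Conversely, $\caN_n(z)$ and $\caW_n(z)$ vanish for $z<M$ and are bounded by $Cz^{d/2}|\Omega_n|$. So (a) implies (b), by \eqref{conv} and dominated convergence.
\end{proof}

\section{Examples}\label{s:ex}

In this section $d\geq3$, and constants may depend on the example.

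\subsection{The harmonic oscillator}
For $V=|x|^2$ on $\R^d$, Mehler's formula gives
\[
u(x)=\frac12\int_0^1(1-s^2)^{d/4-1}e^{-s|x|^2/2}\,ds .
\]
So $u$ is comparable to $(1+|x|)^{-2}$, and $|\nabla\log u|\leq C(1+|x|)^{-1}$. For $\mu\geq1$ it follows that $A_\mu\subseteq B(0,C\sqrt\mu)$, and that $\omega_\mu$ and $h_\mu$ are at most $C\mu^{-1/2}(1+|x|)^{-1}$. Thus $\caR(\mu)\leq C\mu^{d-1}$. Now $\caW$ is continuous, while $\caN$ has jumps of order $\mu^{d-1}$. Hence \eqref{main} is sharp, and it is false for every $\theta>1$.

\subsection{The Dirichlet Laplacian}
Let $V=0$, let $\Omega$ be bounded, and put $\delta(x)=\dist(x,\Omega^c)$. On $B(x,\delta(x))$, the function $u$ is the sum of the torsion function of this ball and a nonnegative harmonic function. So $|\nabla\log u|\leq d/\delta$, and $h_\mu\leq C(1+\sqrt\mu\,\delta)^{-1}$. If the boundary is Lipschitz, then $\caR(\mu)\leq C\mu^{(d-1)/2}\log\mu$ for large $\mu$. The logarithm would disappear if the error in Theorem~\ref{t:main} could be bounded by the number of cubes meeting the boundary in this case. We do not know whether this is so.

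\subsection{The semiclassical limit}
Let $V$ be bounded, with $\nabla V\in L^p(\R^d)$ and $\liminf_{|x|\to\infty}V>0$. Apply Proposition~\ref{p:sob} to $U=-\hbar^{-2}V$ and $r=\min\{r_U,1\}$. For small $\hbar$, the set $E$ stays in a fixed ball and $k\leq C/\hbar$. By \eqref{stop}, $k^{d-1}/r\leq C\hbar^{1-d}(1+(\mathcal M|\nabla V|^p)^{1/p})$. With \eqref{kolm}, the number of negative eigenvalues of $-\hbar^2\Delta+V$ is
\[
L_0\,\hbar^{-d}\int V_-^{d/2}+O(\hbar^{1-d}).
\]

\section{Lieb-Thirring bounds with the semiclassical constant}\label{s:LT}

\begin{proof}[Proof of Corollary \ref{c:LT}]
By the layer cake formula and Euler's beta integral, the difference in question equals
\[
\gamma\int_0^\mu(\mu-z)^{\gamma-1}\big(\caN(z)-\caW(z)\big)\,dz .
\]
If $\caF_\mu$ is finite, then so is $\caF_z$ for $z\leq\mu$. The claim follows from Theorem~\ref{t:main}.
\end{proof}

\end{document}
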